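\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{qu}{Question}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\ab{{\rm ab}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}
\title{\bf Residual nilpotence in free-by-cyclic groups and fibred 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be the mapping torus of an automorphism of a free group or a surface group, and let $\chi$ be the characteristic polynomial of the induced map on homology. Assuming that $\chi$ is irreducible and that no quotient of two distinct roots is a root of unity, we determine the primes $p$ for which $G$ is residually a finite $p$-group. With one exception, which cannot be avoided, they are the primes modulo which $1$ is a root of $\chi$ of multiplicity at least $2$ in the free case, and at least $4$ in the closed orientable case. This extends Koberda's criterion for torus bundles to almost all monodromies in every genus. We also give a criterion for link groups in terms of the multivariable Alexander polynomial. The main step is a theorem on subbundles of the Koszul bundle on a punctured ball.
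\end{abstract}

\section{Introduction}

Let $p$ be a prime. A group is {\em residually $p$} if each of its non-identity elements has non-trivial image in some finite $p$-group. Residually nilpotent and residually (torsion-free nilpotent) groups are defined in the same way. Free groups and orientable surface groups have all of these properties. Our subject is the extent to which they persist in extensions by $\ZZ$.

Let $N$ be a free group of finite rank $r\geq2$, or the fundamental group of a closed orientable surface of genus $g\geq 2$, in which case we put $r=2g$. For an automorphism $\varphi$ of $N$, let
$$G=N\rtimes\langle t\rangle,\qquad txt^{-1}=\varphi(x)\quad(x\in N).$$
We write $\sigma$ for the automorphism induced on $A=N^\ab\cong\ZZ^r$, and $\chi(X)$ for its characteristic polynomial. Let $\nu_p$ be the multiplicity of $1$ as a root of $\chi$ modulo $p$.

If $\nu_p=r$, so that $\sigma$ is unipotent modulo $p$, then $G$ is residually $p$ (see \cite[Theorem 1.2]{K}, and also \cite{AF2}). In the other direction, the closure of $N$ in the pro-$p$ completion of $G$ is generated by $\nu_p$ elements, and $G$ can be residually $p$ only if this closure is non-abelian. The problem is to decide what happens between these extremes. The corresponding problem for $N$ free abelian is treated in \cite[Section 2]{AF1}. Residual nilpotence for $N$ free is studied in \cite{BNB}, with complete results in rank $2$. Koberda \cite{K} proved that the group of an orientable torus bundle is residually $p$ if and only if $p$ divides $\chi(1)$. He sought a criterion for other fibres, observed that unipotence is not necessary, and considered a complete description unlikely.

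We shall show that, for almost all $\varphi$, the obvious necessary condition is sufficient. Call $\chi$ {\em non-degenerate} if it is irreducible over $\QQ$ and no quotient of two distinct roots is a root of unity. Equivalently, every positive power of $\sigma$ has irreducible characteristic polynomial. Call $\chi$ {\em skew} if its roots are permuted by $\lambda\mapsto-1/\lambda$.

\begin{theorem}\label{A}
Suppose that $N$ is free and that $\chi$ is non-degenerate. If $p$ is odd, suppose also that $\chi$ is not skew. Then $G$ is residually $p$ if and only if $\nu_p\geq2$.

In particular, if $\chi$ is non-degenerate and not skew, then $G$ is residually nilpotent if and only if $\chi(1)$ and $\chi'(1)$ have a common prime divisor.
\end{theorem}

For surface bundles with boundary, the criterion is exactly the one that holds for torus bundles.

\begin{theorem}\label{B}
Let $M$ be the mapping torus of an orientation-preserving homeomorphism of a compact connected orientable surface $\Sigma$. Suppose that the characteristic polynomial $\chi$ of its action on $H_1(\Sigma;\ZZ)$ is non-degenerate.
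\begin{enumerate}
\item[\rm(a)] If $\Sigma$ has positive genus and one boundary component, then $\pi_1(M)$ is residually $p$ if and only if $p$ divides the order $|\chi(1)|$ of the torsion subgroup of $H_1(M;\ZZ)$.
\item[\rm(b)] If $\Sigma$ is closed of genus at least $2$, then $\pi_1(M)$ is residually $p$ if and only if $\nu_p\geq4$.
\end{enumerate}
In both cases $\pi_1(M)$ is residually nilpotent if and only if it is residually $p$ for some $p$.
\end{theorem}

Some hypothesis on $\chi$ is unavoidable, since for arbitrary $\varphi$ the answer is not determined by $\sigma$. We do not solve the problem in that generality. In particular, Theorems \ref{A} and \ref{B} say nothing when $1$ is a root of $\chi$, as happens for fibred links with several components. For links the multivariable Alexander polynomial can be used instead.

\begin{theorem}\label{C}
Let $G$ be the group of a link in $S^3$ with at least two components and non-zero multivariable Alexander polynomial $\Delta$. Suppose that $G'$ is residually $($torsion-free nilpotent\/$)$.
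\begin{enumerate}
\item[\rm(a)] If every irreducible factor of $\Delta$ over $\QQ$ vanishes at $(1,\dots,1)$, then $G$ is residually $($torsion-free nilpotent\/$)$.
\item[\rm(b)] If $\Delta$ is irreducible over $\CC$ and is non-zero modulo $p$, then $G$ is residually $p$ if and only if $p$ divides $\Delta(1,\dots,1)$.
\end{enumerate}
\end{theorem}

The hypothesis on $G'$ holds if the exterior fibres over the circle, because $G'$ is then free. By \cite[Theorem 1.1]{J} it also holds for two-bridge links whose one-variable Alexander polynomial has coprime coefficients. Recall that $\Delta(1,\dots,1)$ is, up to sign, the linking number if there are two components, and is zero if there are more. Assertion (a) bears on Wilton's question \cite{W} of which 3-manifold groups are residually (torsion-free nilpotent). The criterion in \cite[Theorem 1.4]{K} requires a unipotent monodromy. Bardakov and Mikhailov \cite{BM} used linear representations to prove that certain link groups, among them those of the Whitehead link and the Borromean rings, are residually $2$.

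In each proof we embed the abelianization of a normal subgroup in a completion, and then reach the lower central factors of that subgroup through tensor powers. This passage goes back to Magnus. It was used to construct orderings in \cite{PR} and \cite[Theorem B]{CGW}, and for a free subgroup of infinite rank in \cite{CCR}. For Theorems \ref{A} and \ref{B} the subgroup is $N'$, and the difficulty is to show that $N'/N''$ has almost no $\varphi$-invariant submodules of intermediate rank.

Section 2 contains examples. Theorem \ref{C}, which is the easiest, is proved in Section 3. Section 4 gives the result on vector bundles that controls invariant submodules; it involves no group theory. Theorems \ref{A} and \ref{B} are proved in Sections 5 and 6.

\section{Examples and applications}

We first show that the hypotheses of Theorem \ref{A} are needed, and then that they are usually satisfied.

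\begin{example}
Let $\psi$ be an automorphism of the free group $F_1$ on $x,y$ that fixes $c=[x,y]$ and has trace $4$ on $F_1^\ab$. Let $N$ be the free product of three copies of $F_1$, and let $\varphi$ permute them cyclically, with $\varphi^3$ inducing $\psi$ on $F_1$. Then $\chi=X^6-4X^3+1$ is irreducible, because $2+\sqrt3$ is not a cube in $\QQ(\sqrt3)$, and $\nu_2=2$. In a finite $2$-group the image of $t$ is a power of the image of $t^3$, so it commutes with the image of $c$. Since $\varphi(c)\neq c$, the group $G$ is not residually $2$. Thus irreducibility cannot replace non-degeneracy.
\end{example}

\begin{example}
The matrix $\left(\begin{smallmatrix}B&I\\I&0\end{smallmatrix}\right)$, where $B=\left(\begin{smallmatrix}3&3\\3&0\end{smallmatrix}\right)$, reverses the standard symplectic form. So it is induced by an orientation-reversing homeomorphism of the surface of genus $2$ with one boundary component. Here $\chi=X^4-3X^3-11X^2+3X+1$ is skew and $\nu_3=2$. It is irreducible and its roots have distinct absolute values, so it is non-degenerate. The boundary element is conjugate in $G$ to its inverse, and therefore dies in every quotient of odd order. Hence the exception for skew polynomials cannot be removed.
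\end{example}

If $r$ is an odd prime, then every irreducible $\chi$ is non-degenerate. Indeed, the classes of roots modulo roots of unity are blocks for the Galois group. If there were only one class, the roots would be roots of unity, since their product is $\pm1$, and then $r$ would be even. An irreducible polynomial of odd degree is not skew. So in odd prime rank Theorem \ref{A} covers all irreducible $\chi$.

Similarly, $\chi$ is non-degenerate and not skew if $r\geq3$ and its Galois group is symmetric, or if it is reciprocal of degree $2g\geq4$ and its Galois group is hyperoctahedral. By \cite{JKZ}, these are the Galois groups for long random walks in ${\rm SL}_r(\ZZ)$ and ${\rm Sp}_{2g}(\ZZ)$, with probability tending to $1$. This is the sense in which our results apply to almost all monodromies.

\begin{example}
Let $N$ be free on $x,y,z$, and let $\varphi$ send these to $y,z,zy^{-2}x^{-1}$. Then $\chi=X^3-X^2+2X+1$ and $\chi(1)=\chi'(1)=3$. So $G$ is residually $3$, although $\sigma$ has the eigenvalue $-1$ modulo $3$.
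\end{example}

Non-degeneracy passes to powers of the monodromy. Theorem \ref{B}(a) therefore has the following consequence.

\begin{cor}
Let $G$ be the group of a non-trivial fibred knot with non-degenerate Alexander polynomial, and let $G_n$ be the kernel of $G\to\ZZ/n\ZZ$. Then $G_n$ is residually $p$ if and only if $p$ divides the order of the first homology group of the $n$-fold cyclic branched cover. In particular, $G_2$ is residually $p$ exactly for the primes dividing the determinant of the knot.
\end{cor}

For instance, the knot $6_2$ has Alexander polynomial $X^4-3X^3+3X^2-3X+1$. This is irreducible and has exactly one root outside the unit circle, so it is non-degenerate. Thus $G_2$ is residually $11$, although its monodromy is not unipotent modulo $11$.

\begin{remark}
In Theorem \ref{B}(a), suppose that $2\leq\nu_p<r$. Then $H_1(\Sigma;\FF_p)$ is the orthogonal sum of the generalized $1$-eigenspace and a non-zero invariant complement. Some mapping class with the same action modulo $p$ preserves a subsurface carrying this complement. The group of its mapping torus has a non-abelian subgroup with procyclic pro-$p$ completion, and so is not residually $p$. Hence the property is not determined by the action modulo $p$. This is contrary to Theorem 1.5 in the arXiv version of \cite{K}. The argument there assumes that intersecting the translates of a normal subgroup of $p$-power index does not enlarge the Frattini quotient of the factor group, and this can fail.
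\end{remark}

\begin{example}
Let $L$ consist of the closure of a braid together with its axis; the exterior of $L$ fibres over the circle. By \cite{M}, $\Delta=\det(I-tB)$, where $t$ is the variable of the axis and $B$ is the coloured reduced Burau matrix. For the braid $\sigma_1^2\sigma_2^{-1}$ the link has three components and its exterior is the magic manifold. Setting the other variables equal to $-1$ gives $t^2-4t+1$. The extreme coefficients of $\Delta$ as a polynomial in $t$ are units, so $\Delta$ is irreducible over $\QQ$. By Theorem \ref{C}(a), the group of the magic manifold is residually (torsion-free nilpotent). This strengthens the theorem of Cai, Clay and Rolfsen \cite{CCR} that it is bi-orderable. The braid $\sigma_2^{-1}$ has the same action on homology, but its group is not bi-orderable \cite{KR}.
\end{example}

\begin{qu}
Is there an algorithm that decides, for an arbitrary automorphism $\varphi$ of a free group, whether $G$ is residually $p$?
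\end{qu}

\begin{qu}
Can the group of a fibred link be residually (torsion-free nilpotent) when $\Delta$ has an irreducible factor over $\QQ$ that does not vanish at $(1,\dots,1)$?
\end{qu}

\section{Proof of Theorem \ref{C}}

For a commutative ring $C$, let $U_{m,n}(C)$ be the group of elements with constant term $1$ in the free associative algebra $C\langle X_1,\dots,X_m\rangle$, taken modulo terms of degree greater than $n$. The coefficients of $X_1,\dots,X_m$ define a homomorphism $U_{m,n}(C)\to C^m$, which we call the {\em linear part}. The terms of the lower central series of a group $K$ are written $\gamma_n(K)$.

\begin{lem}\label{magnus}
Let $k$ be a field of characteristic $0$, and let $w\neq1$ be an element of a residually $($torsion-free nilpotent\/$)$ group $K$. There exist $n\geq1$ and a finite-dimensional subspace $Y$ of $K^\ab\otimes k$ such that $\rho(w)\neq1$ for every homomorphism $\rho\colon K\to U_{m,n}(k)$ whose linear part is injective on $Y$.
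\end{lem}

\begin{proof}
Let $n$ be least such that $w$ has infinite order modulo $\gamma_{n+1}(K)$. Some positive power $w^e$ lies in $\gamma_n(K)$, and modulo $\gamma_{n+1}(K)$ it is a product of commutators of weight $n$. Let $Y$ be spanned by the images of the entries of these commutators, and let $\xi$ be the corresponding element of degree $n$ in the free Lie algebra on $Y$. Then $\xi\neq0$, because it maps to the non-zero class of $w^e$ in $(\gamma_n(K)/\gamma_{n+1}(K))\otimes k$. Regard $\xi$ as an element of $Y^{\otimes n}$. If $\lambda$ is the linear part of $\rho$, then $\rho(w^e)=1+\lambda^{\otimes n}(\xi)\neq1$.
\end{proof}

For pro-$p$ groups, derived subgroups are always understood to be closed. The next result will be used in Sections 5 and 6.

\begin{cor}\label{embed}
Let $\theta$ be a homomorphism from a free group $K$ to a free pro-$p$ group $\Psi$. If the induced map $K^\ab\otimes\QQ_p\to\Psi^\ab\otimes_{\ZZ_p}\QQ_p$ is injective, then so is $\theta$.
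\end{cor}

\begin{proof}
Given $w\neq1$, choose $n$ and $Y$ as in Lemma \ref{magnus}, with $k=\QQ_p$. The group $\Psi^\ab$ is a product of copies of $\ZZ_p$, and finitely many coordinates give a continuous map $\Psi\to\ZZ_p^m$ that is injective on $Y$. Since $\Psi$ is free, this map lifts to the pro-$p$ group $U_{m,n}(\ZZ_p)$. Hence $\theta(w)\neq1$.
\end{proof}

Now let $G$ be as in Theorem \ref{C} and put $H=G/G'$. We prove a statement that contains (a) and the sufficiency in (b).

\begin{thm}\label{links}
Let $O$ be $\QQ$ or $\ZZ_p$, and in the second case suppose that $\Delta$ is non-zero modulo $p$. Suppose that every irreducible factor of $\Delta$ in $O[H]$ takes a non-unit value at $(1,\dots,1)$. Then $G$ is residually $($torsion-free nilpotent\/$)$ if $O=\QQ$, and residually $p$ if $O=\ZZ_p$.
\end{thm}

\begin{proof}
Let $R=O[H]$, let $\mathfrak m$ be the maximal ideal of elements with non-unit value at $(1,\dots,1)$, and let $\hat R$ be the $\mathfrak m$-adic completion. Take a Wirtinger presentation with generators $x_0,\dots,x_s$ and $s$ relators, and let $D$ be its Alexander matrix. Write $\mathcal A$ for the quotient of $R^{s+1}$ by the row space of $D$. We use two standard facts (see \cite{H}). Up to units, the maximal minors of $D$ are the elements $(\bar x_j-1)\Delta$, so their greatest common divisor is $\Delta$. Fox differentiation embeds $(G')^\ab\otimes O$ in $\mathcal A$.

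We claim that $\mathcal A$ embeds in $\hat{\mathcal A}=\mathcal A\otimes_R\hat R$. By Krull's intersection theorem, an element of the kernel is represented by a row $z$ with $fz=bD$ for some $f\notin\mathfrak m$ and $b\in R^s$. By Cramer's rule $f$ divides $b_i\Delta$ for each $i$. Every irreducible factor of $\Delta$ lies in $\mathfrak m$, so $f$ is coprime to $\Delta$. Thus $f$ divides $b$, and $z$ is in the row space, as claimed.

The rows of $D$ are independent, and they remain so modulo $p$ if $O=\ZZ_p$. Hence
$$0\to\hat R^s\to\hat R^{s+1}\to\hat{\mathcal A}\to0$$
is exact and $\hat{\mathcal A}$ is torsion-free over $O$. Being a linearly compact vector space or a torsion-free abelian pro-$p$ group, $\hat{\mathcal A}$ is a product of copies of $O$. So the sequence splits as a sequence of topological $O$-modules.

Let $P$ be the module of continuous $O$-linear maps $\hat R\to O$, where $\QQ$ is discrete. We regard $P$ as a ring of functions on $H$, with $H$ acting by translation. It consists of the polynomial functions if $O=\QQ$, and of the functions that extend continuously to $H\otimes\ZZ_p$ if $O=\ZZ_p$. Dualizing the sequence shows that $D\colon P^{s+1}\to P^s$ is surjective, and that its kernel is the continuous dual of $\hat{\mathcal A}$.

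Let $1\neq w\in G'$. Choose $n$ and $Y$ by Lemma \ref{magnus}, with $K=G'$ and $k$ the field of fractions of $O$. By the claim, there is a continuous linear map $\lambda\colon\hat{\mathcal A}\to O^m$ that is injective on $Y$ after extension of scalars to $k$. We construct a homomorphism
$$\tilde\rho\colon G\to U_{m,n}(P)\rtimes H,\qquad x_j\mapsto u_j\bar x_j,$$
one degree at a time, as in Dwyer's treatment of Massey products \cite{D}. Take the linear parts of the $u_j$ to be the $m$ elements of $\ker D$ given by $\lambda$; the relators then hold in degree $1$. Suppose that they hold in degrees less than $d$, where $d\geq2$. Adding a column $y\in P^{s+1}$ to the coefficients in $u_0,\dots,u_s$ of a monomial of degree $d$ adds $Dy$ to the coefficients of that monomial in the relators. Since $D$ is surjective, we can make the relators hold in degree $d$ also.

Restricting $\tilde\rho$ to $G'$ and evaluating at $1\in H$ gives a homomorphism $G'\to U_{m,n}(O)$ with linear part $\lambda$. Therefore $\tilde\rho(w)\neq1$.

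Suppose that $O=\QQ$, and let $l$ bound the degrees of the coefficients of the $u_j$. The elements of $U_{m,n}(P)$ in which each monomial of degree $i$ has a coefficient of degree at most $il$ form an $H$-invariant subgroup $U_0$. The filtration of $U_0$ by degree has finite-dimensional central factors on which $H$ acts unipotently. So $U_0\rtimes H$ is torsion-free nilpotent, and it contains $\tilde\rho(G)$.

Suppose that $O=\ZZ_p$, and choose $e$ with $\tilde\rho(w)\not\equiv1$ modulo $p^e$. Modulo $p^e$, the coefficients of the $u_j$ are functions on a finite $p$-quotient $H_0$ of $H$. So $w$ survives in the finite $p$-group $U_{m,n}((\ZZ/p^e\ZZ)^{H_0})\rtimes H_0$.

Elements outside $G'$ survive in the free abelian group $H$, and the proof is complete.
\end{proof}

In Theorem \ref{C}(b) the polynomial $\Delta$ is irreducible in $\ZZ_p[H]$, so sufficiency follows. If $p$ does not divide $\Delta(1,\dots,1)$, then the link has two components and linking number $\ell$ prime to $p$. The group $\gamma_2(G)/\gamma_3(G)$ has order $|\ell|$ (see \cite{H}), so every finite $p$-quotient of $G$ is abelian. But $G$ is not abelian, since $\Delta$ is not a unit. This proves Theorem \ref{C}.

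\section{Subbundles of the Koszul bundle}

Let $E$ be a complex vector space of dimension $r$. The {\em Koszul bundle} $\mathcal V$ on $E^*\setminus\{0\}$ has fibre $\ker x$ at $x$. Its homogeneous subbundles correspond to subbundles of the cotangent bundle of projective space, and such bundles have been studied by means of Chern classes (see \cite{T}, \cite{GHS}). We need to consider subbundles that are defined only near $0$ and are not homogeneous.

We use the following facts from intersection theory \cite[\S\S12.4, 14.1, 19.1, 19.2]{F}.
\begin{enumerate}
\item[(1)] If a section of a vector bundle of rank $n$ on a smooth variety vanishes in codimension $n$, then its zero scheme is Cohen--Macaulay, and the cycle of this scheme represents the localized Euler class of the section.
\item[(2)] Suppose that two positive cycles of complementary positive dimensions in $\CC^r$ meet near $0$ only at $0$. Then their intersection multiplicity at $0$ equals the linking number of their intersections with a small sphere. It is at least the product of their multiplicities at $0$.
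\end{enumerate}

\begin{prop}\label{bundle}
Let $0<a<r-1$, and let $v$ be a rational map from $E^*$ to $\ext^aE$ that is regular at $0$. Suppose that, for all $x\neq0$ near $0$, the vector $v(x)$ is non-zero and spans $\ext^a\mathcal W_x$ for a subspace $\mathcal W_x$ of $\ker x$. Then $a=1$, $v(0)=0$, and the derivative of $v$ at $0$ is invertible.
\end{prop}

\begin{proof}
We work in a small punctured ball about $0$, on which $\mathcal W$ is a subbundle of $\mathcal V$. Fix $0\neq\psi\in E^*$. Choose a Hermitian inner product on $E$ and a unit vector $y$ such that $\psi=\langle\,\cdot\,,y\rangle$. Then $y$ defines a section of $E/\mathcal W$ and $\psi$ defines a section of $\mathcal W^*$. Their zero sets are
$$Z=\{x\mid y\in\mathcal W_x\},\qquad Z'=\{x\mid\psi(\mathcal W_x)=0\}.$$
These are disjoint because $\psi(y)=1$. Their components have dimensions at least $a$ and $r-a$ respectively. Note that $Z'$ contains the points $s\psi$ for small $s\neq0$.

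\smallskip\noindent{\em Step {\rm 1:} the zero scheme $Z'$ is reduced, and its closure is smooth of dimension $r-a$ at $0$.}
Restrict the two sections to a small sphere $S$ about $0$. After a small perturbation they are transverse to zero, with disjoint oriented zero sets of dimensions $2a-1$ and $2(r-a)-1$. We show that the linking number of these sets is $\pm1$.

Write $\mathcal V=\mathcal W\oplus\mathcal Q$, an orthogonal sum. Let $u(x)=u_W(x)+u_Q(x)$ be the orthogonal projection of $y$ on $\ker x$. The inner product identifies $\psi|_{\mathcal W}$ with $u_W$. Projection on $\mathcal Q$ and evaluation of $x$ identify $E/\mathcal W$ with $\mathcal Q\oplus\CC$, and the section $y$ becomes $(u_Q,x(y))$.

In unitary coordinates with $y$ as first basis vector, we have $u(x)=y-x_1\bar x/|x|^2$. So $u$ vanishes on $S$ exactly along the circle $S\cap\CC\psi$, and it does so transversely. This circle meets the closed hemisphere
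$$S_+=\{x\in S\mid x(y)\hbox{ is real and non-negative}\}$$
transversely in one interior point. Perturb $u_W$ and $u_Q$ slightly to put them in general position. The zero set of $(u_Q,x(y))$ is then the boundary of the zero set of $u_Q$ on $S_+$. The latter meets the zero set of $u_W$ in the zeros of $u$ on $S_+$, that is, transversely in one point. So the linking number is $\pm1$.

In particular, $Z$ and $Z'$ meet every small sphere. Their closures therefore contain $0$. Since the closures meet nowhere else, they have pure dimensions $a$ and $r-a$ at $0$. By (1) and (2), the cycles of the two zero schemes have intersection multiplicity $1$ at $0$, and so each has multiplicity $1$ there. Thus the closure of $Z'$ is smooth at $0$ and the scheme $Z'$ is generically reduced. Being Cohen--Macaulay, it is reduced.

\smallskip\noindent{\em Step {\rm 2:} $v(s\psi)$ vanishes to order exactly $a$ at $s=0$.}
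Let $z_1,\dots,z_a$ be part of a coordinate system at $0$ whose vanishing defines the closure of $Z'$. Near a point of $Z'$, choose a holomorphic frame $w_1,\dots,w_a$ of $\mathcal W$ with $w_1\wedge\dots\wedge w_a=v$, and put $f_i=\psi(w_i)$. By Step 1, the $f_i$ generate the ideal of $Z'$. So along $Z'$ we have
$$df_1\wedge\dots\wedge df_a=h\,dz_1\wedge\dots\wedge dz_a,$$
where $h$ is holomorphic and nowhere zero. Two choices of frame differ by a matrix of determinant $1$, so $h$ is defined on all of $Z'$. Since $r-a\geq2$, Hartogs' theorem extends both $h$ and $1/h$ across $0$.

Differentiating the identity $x(w_i(x))=0$ in a direction $\xi\in E^*$ gives $\xi(w_i)+x(\partial_\xi w_i)=0$. At $x=s\psi$ this says that $df_i=-w_i/s$, where cotangent spaces are identified with $E$. Hence
$$v(s\psi)=(-s)^a\,h(s\psi)\,(dz_1\wedge\dots\wedge dz_a)(s\psi),$$
and the assertion follows.

\smallskip\noindent{\em Step {\rm 3:} conclusion.}
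Step 2 holds for every $\psi\neq0$. So the Taylor series of $v$ begins with a homogeneous term $v_a$ of degree $a$ that vanishes only at $0$. Taking limits, we see that $v_a(x)$ is decomposable and is annihilated by contraction with $x$. Thus, on the projective space of lines in $E^*$, it defines a subbundle $\mathcal T$ of rank $a$ in the kernel of the evaluation map $E\to\mathcal O(1)$, with $\ext^a\mathcal T\cong\mathcal O(-a)$. If $\eta$ is the hyperplane class, this kernel has rank $r-1$ and total Chern class
$$1-\eta+\dots+(-\eta)^{r-1}=\prod_{\zeta^r=1,\ \zeta\neq1}(1+\zeta\eta).$$
The product of the Chern polynomials of $\mathcal T$ and the quotient bundle has degree at most $r-1$. So it equals this polynomial in $\ZZ[\eta]$, and not merely modulo $\eta^r$. Therefore $c_1(\mathcal T)=-a$ is a sum of $a$ distinct roots of unity. Each of them must be $-1$, and so $a=1$. The derivative of $v$ at $0$ is then $v_1$, which is injective.
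\end{proof}

\section{Proof of Theorem \ref{A}}

Let $F$ be free on $x_1,\dots,x_r$, let $\varphi$ be an automorphism of $F$, and put $A=F^\ab$. Write $R=\QQ_p[A]$, and let $I$ be the augmentation ideal. Let $\mathcal F$ be the free $R$-module on $dx_1,\dots,dx_r$ and define $\varepsilon\colon\mathcal F\to R$ by $\varepsilon(dx_i)=\bar x_i-1$. Fox differentiation $d\colon F\to\mathcal F$ identifies $(F'/F'')\otimes\QQ_p$ with
$$V=\ker\varepsilon,$$
a module of rank $r-1$. The rule $\varphi(dx)=d(\varphi(x))$ defines a $\sigma$-semilinear automorphism of $\mathcal F$ that extends the action of $\varphi$ on $V$. We call an element of a free $R$-module {\em primitive} if its coordinates are coprime.

We need a theorem of Bergman \cite[Theorem 1]{Be}. It states that if $J$ is a non-zero ideal of infinite codimension in the group algebra of $A$ over a field, then some subgroup of finite index in the stabilizer of $J$ in ${\rm Aut}(A)$ preserves a non-zero subgroup of $A$ of smaller rank. Hence, if $\chi$ is non-degenerate, every non-zero $\sigma$-invariant ideal of $R$ has finite codimension.

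\begin{prop}\label{inv}
Suppose that $\chi$ is non-degenerate, and let $W$ be a $\varphi$-invariant submodule of $V$ of rank $a$, where $0<a<r-1$. Then $a=1$. Moreover, let $v\in V$ be a primitive element with a non-zero multiple in $W$, and let $\omega$ be its image in
$$(F'/\gamma_3(F))\otimes\QQ_p=\ext^2(A\otimes\QQ_p).$$
Then $\omega$ is non-degenerate, and either $\sigma\omega=\omega$, or $\sigma\omega=-\omega$ and $\chi$ is skew.
\end{prop}

\begin{proof}
Over the field of fractions of $R$, the submodule $W$ determines a line in the $a$th exterior power of $\mathcal F$. Since $R$ has unique factorization, this line contains a primitive element $v$ of $\ext^a\mathcal F$, unique up to a unit. So $\varphi v=uv$ for some unit $u$ of $R$. It follows that the ideal generated by the coordinates of $v$ is $\sigma$-invariant, and so has finite codimension.

Embed $\QQ_p$ in $\CC$. Then $v$ is a regular map on the torus ${\rm Hom}(A,\CC^\times)$ with only finitely many zeros. It satisfies the Pl\"ucker relations and is annihilated by contraction with $\varepsilon$. Take the functions $\bar x_i-1$ as coordinates near the trivial character, and let $E$ be the complex vector space with basis $dx_1,\dots,dx_r$. Then $\varepsilon$ becomes the tautological covector, and Proposition \ref{bundle} applies. Thus $a=1$ and the derivative of $v$ at the trivial character is invertible.

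Taking the derivative is the map
$$V\to I\mathcal F/I^2\mathcal F=(A\otimes\QQ_p)^{\otimes2}.$$
It annihilates $IV$ and, up to a fixed sign, sends the generator $d[x_i,x_j]$ to $\bar x_i\otimes\bar x_j-\bar x_j\otimes\bar x_i$. So the derivative of $v$ is $\pm\omega$, and $\omega$ is non-degenerate.

We have $\sigma\omega=c\omega$, where $c$ is the value of $u$ at the trivial character. Since $\omega$ is non-degenerate, the roots of $\chi$ are permuted by $\lambda\mapsto c/\lambda$. Taking the product of the roots gives $c^r=1$. Any Galois conjugate $c'$ of $c$ has the same property, so multiplication by the root of unity $c'/c$ permutes the roots. By non-degeneracy $c'=c$. Hence $c=\pm1$, and if $c=-1$ then $\chi$ is skew.
\end{proof}

We turn to the pro-$p$ completion $\hat G$ of $G=N\rtimes\langle t\rangle$, where $N$ is a free group or a surface group. Let $\Phi$ be the closure of the image of $N$, so that $\hat G=\Phi\rtimes\ZZ_p$. The group $G$ is residually $p$ if and only if $N\to\Phi$ is injective. By Fitting's lemma,
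$$A\otimes\ZZ_p=A_1\oplus A_2,$$
where $\sigma-1$ is topologically nilpotent on $A_1$ and invertible on $A_2$. The rank of $A_1$ is $\nu_p$. Below, cohomology has coefficients in $\FF_p$ and is continuous for pro-$p$ groups; see \cite[Chapter I]{S} for the standard facts that we use.

\begin{lem}\label{closure}
We have $\Phi^\ab=A_1$, and the natural map $H^2(\Phi)\to H^2(N)$ is injective.
\end{lem}

\begin{proof}
The element $t$ acts unipotently on every finite $t$-invariant quotient of $\Phi^\ab$, so $A_2$ maps trivially to $\Phi^\ab$. Conversely, $G$ maps to the pro-$p$ group $A_1\rtimes\ZZ_p$. This gives the first assertion.

Let $G_i=N\rtimes\langle t^{p^i}\rangle$. The pro-$p$ completions $\hat G_i$ are open subgroups of $\hat G$ with intersection $\Phi$, so $H^2(\Phi)$ is the direct limit of the groups $H^2(\hat G_i)$. Each map $H^2(\hat G_i)\to H^2(G_i)$ is injective, because a splitting of a central extension over $G_i$ extends to $\hat G_i$. It is therefore enough to prove that a class in $H^2(G_i)$ which vanishes on $N$ also vanishes on some $G_{i+j}$.

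Put $B=H^1(N)$, and let $\tau$ be the automorphism of $B$ induced by $t^{p^i}$. By the Wang sequence, the classes that vanish on $N$ form the group $B/(\tau-1)B$. With $q=p^j$, their restriction to $G_{i+j}$ is the map to $B/(\tau-1)^qB$ induced by
$$1+\tau+\dots+\tau^{q-1}=(\tau-1)^{q-1}.$$
This map is zero for large $j$, since $B$ is finite-dimensional.
\end{proof}

Let $\hat R=\ZZ_p[[A_1]]$, a power series ring in $\nu_p$ variables, and let $\hat V=\Phi'/\Phi''$, an $\hat R$-module. If $N=F$, or if $N$ is a quotient of $F$ with the same abelianization and $\varphi$ lifts to $F$, there is a natural map $V\to\hat V\otimes\QQ$. We write $W$ for its kernel, a $\varphi$-invariant submodule of $V$.

\begin{lem}\label{proper}
Suppose that $\chi$ is irreducible and $\nu_p>0$. Then $A\to A_1$ and $\ZZ_p[A]\to\hat R$ are injective. If in addition $\hat V$ has positive rank over $\hat R$, then $W$ has rank less than $r-1$.
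\end{lem}

\begin{proof}
The kernel of $A\to A_1$ is a proper $\sigma$-invariant direct summand of $A$, so it is trivial. Any finite subset of $A$ therefore embeds in a finite quotient of $A_1$, and this gives the second injection. If $W$ had rank $r-1$, then $\delta V\leq W$ for some non-zero $\delta\in\ZZ_p[A]$. The image of $V$ generates $\hat V\otimes\QQ$ over $\hat R$, so $\delta$ would annihilate $\hat V\otimes\QQ$. This is impossible if $\hat V$ has positive rank.
\end{proof}

We can now prove Theorem \ref{A}. Let $N=F$. By Lemma \ref{closure}, $H^2(\Phi)=0$, and so $\Phi$ is a free pro-$p$ group of rank $\nu_p$. If $\nu_p\leq1$, then $F'$ maps trivially to $\Phi$ and $G$ is not residually $p$.

Suppose that $\nu_p\geq2$. By the pro-$p$ form of the Blanchfield--Lyndon theorem \cite{I}, $\hat V$ is the kernel of a map from $\hat R^{\nu_p}$ onto the augmentation ideal of $\hat R$. So it is torsion-free of rank $\nu_p-1$. By Lemma \ref{proper}, $W$ has rank less than $r-1$.

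Suppose that $W\neq0$, and let $v$ and $\omega$ be as in Proposition \ref{inv}. Since $\hat V$ is torsion-free and $\ZZ_p[A]$ embeds in $\hat R$, we have $v\in W$. Therefore $\omega$ maps to zero in
$$(\Phi'/\gamma_3(\Phi))\otimes\QQ=\ext^2(A_1\otimes\QQ).$$
Our hypotheses give $\sigma\omega=c\omega$ with $c\equiv1$ modulo $p$. In a basis of eigenvectors over $\bar\QQ_p$, the form $\omega$ pairs only eigenvectors whose eigenvalues have product $c$. The eigenvalues on $A_1$ are precisely those congruent to $1$ modulo the maximal ideal. Hence $\omega$ has no component in $A_1\otimes A_2\otimes\QQ$. As $\omega$ is non-degenerate, its component in $\ext^2(A_1\otimes\QQ)$ is non-zero, and we have a contradiction.

Thus $W=0$. The closed subgroup $\Phi'$ of $\Phi$ is a free pro-$p$ group, so $F'\to\Phi'$ is injective by Corollary \ref{embed}. The map $F/F'\to\Phi/\Phi'$ is injective by Lemma \ref{proper}. So $F$ embeds in $\Phi$, and $G$ is residually $p$.

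Finally, $\nu_p\geq2$ if and only if $p$ divides both $\chi(1)$ and $\chi'(1)$. If this holds for no $p$, then $F'$ dies in every finite quotient of prime-power order. It then dies in every nilpotent quotient, since finitely generated nilpotent groups are residually finite. \hfill$\Box$

\section{Proof of Theorem \ref{B}}

The map $\sigma$ preserves the intersection form on $A$. Since $\sigma-1$ is topologically nilpotent on $A_1$ and its adjoint $\sigma^{-1}-1$ is invertible on $A_2$, the summands $A_1$ and $A_2$ are orthogonal. So the form is unimodular on $A_1$, and $\nu_p$ is even.

In case (a) the group $N$ is free. The polynomial $\chi$ is reciprocal. It is not skew, for otherwise its roots would be permuted by $\lambda\mapsto-\lambda$. Since $\nu_p$ is even, $\nu_p\geq2$ if and only if $p$ divides $\chi(1)$. Also $H_1(M;\ZZ)=\ZZ\oplus A/(\sigma-1)A$. So (a) follows from Theorem \ref{A}.

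In case (b), isotope the monodromy so that it fixes a disc pointwise. Then $N=F/\langle\!\langle b\rangle\!\rangle$, where $F$ is free on $x_1,y_1,\dots,x_g,y_g$ and $b=\prod[x_i,y_i]$, and $\varphi$ lifts to an automorphism of $F$ fixing $b$.

Suppose that $\nu_p\leq2$. If $\nu_p=0$ then $\Phi=1$. If $\nu_p=2$, then $\Phi'/(\Phi')^p[\Phi',\Phi]$ is a quotient of the one-dimensional space $\ext^2(A_1/pA_1)$. The image of $b$ in this space is dual to the intersection form on $A_1/pA_1$, and so is non-zero. Since $b=1$ in $N$, we conclude that $\Phi'=1$. In both cases $N'$ maps trivially to $\Phi$, and $G$ is not residually $p$.

Suppose now that $\nu_p\geq4$. First we claim that $\Phi'$ is a free pro-$p$ group. Let $\Phi_m$ and $N_m$ be the preimages of $p^mA_1$ in $\Phi$ and $N$. The group $N_m\rtimes\langle t\rangle$ is the preimage in $G$ of the open subgroup $\Phi_m\rtimes\ZZ_p$, which is therefore its pro-$p$ completion. By Lemma \ref{closure}, the map $H^2(\Phi_m)\to H^2(N_m)$ is injective. The restriction $H^2(N_m)\to H^2(N_{m+1})$ is zero, being induced by a covering of closed orientable surfaces of degree $p^{\nu_p}$. Since $\bigcap\Phi_m=\Phi'$, it follows that $H^2(\Phi')=0$, and the claim holds.

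By Lemma \ref{closure} again, $\Phi$ has a pro-$p$ presentation with $\nu_p$ generators and at most one relator. The relator lies in the derived subgroup, because $\Phi^\ab\cong\ZZ_p^{\nu_p}$. Hence $\hat V$ is the quotient of an $\hat R$-module of rank $\nu_p-1$ by a cyclic submodule, and it has positive rank. By Lemma \ref{proper}, $W$ has rank less than $r-1$. It contains $db\neq0$, so by Proposition \ref{inv} it has rank $1$.

Up to units, the coordinates of $db$ are the elements $\bar y_i-1$ and $\bar x_i-1$. Thus $db$ is primitive and $W=R\,db$. Consequently
$$(N'/N'')\otimes\QQ_p=V/R\,db$$
embeds in $\hat V\otimes\QQ$. The group $N'$ is free, since it has infinite index in a surface group. Corollary \ref{embed} and Lemma \ref{proper} now show that $N$ embeds in $\Phi$, so $G$ is residually $p$.

In both (a) and (b), if the condition fails for $p$ then $N'$ dies in every finite $p$-quotient. The assertion about residual nilpotence follows as in Section 5. \hfill$\Box$

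\end{document}
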